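# A quadratic speed-up for coalescing-branching random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a coalescing-branching random walk, or *cobra walk*, every active vertex activates two random neighbors, and only the chosen vertices are active in the next round. The process models epidemics and memoryless information dissemination. We show that on regular graphs of any degree it is quadratically faster than diffusion, up to logarithmic factors.

On an $n$-vertex regular graph with spectral gap $\gamma$, the cover time is $O(\gamma^{-1/2}\log^3(4/\gamma)\log n)$. The best previous bound in terms of the gap was $O(\gamma^{-1}\log n)$, and the exponent $1/2$ is optimal. If a stationary random walk needs expected time $H$ to reach a set of vertices, a cobra walk from a random vertex reaches the set in $\tilde O(\sqrt H)$ rounds with probability $0.9$. Finally, the cover time of the grid $[0,\ell]^d$ is $\Theta(d\ell)$ with absolute constants, which answers a question of Mitzenmacher, Rajaraman and Roche. All three results follow from one energy inequality, proved by an argument from online learning.

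## 1 Introduction

A random walk explores a network without storing anything at its vertices, but it moves diffusively. Cobra walks, introduced by Dutta, Pandurangan, Rajaraman and Roche [11], add a little branching. Initially one vertex is active. In each round every active vertex picks two neighbors, independently and uniformly, and the picked vertices form the next active set. The *cover time* is the expected number of rounds until every vertex has been active, maximized over the starting vertex.

The basic question is how much the branching gains, given that coalescence can undo most of it. Mitzenmacher, Rajaraman and Roche [14] bounded the cover time of grids, of regular graphs in terms of conductance, and of general graphs. They asked how the cover time of a grid depends on its dimension. They also called for methods that capture more of the power of the process.

On a cycle, a cobra walk travels in $t$ rounds as far as a random walk does in about $t^2$. For general regular graphs, however, the best known spectral bound on the cover time is $O(\gamma^{-1}\log n)$, which is just the usual bound on the mixing time of a single lazy walk. We show that the quadratic gain seen on the cycle holds in general.

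### 1.1 Our Results and Techniques

Call a graph *almost regular* if its maximum degree is at most twice its minimum degree. All constants below are absolute, and in particular do not depend on the degree.

- An almost regular graph with spectral gap $\gamma$ has cover time $O(\gamma^{-1/2}\log^3(4/\gamma)\log n)$ (Theorem 8).
- In an almost regular graph, suppose a stationary random walk hits a set in expected time at most $H$, where $H\ge2$. Then a cobra walk from a stationary vertex hits the set within $O(\sqrt H\log^3H)$ rounds with probability at least $0.9$ (Theorem 11).
- For all $d,\ell\ge1$, the grid $[0,\ell]^d$ has cover time $\Theta(d\ell)$, the order of its diameter (Theorem 12).

The first bound is optimal up to the factor $\log^3(4/\gamma)$, which we have not been able to remove. Indeed, replace each edge of a cubic expander on $k$ vertices by a path of length $\ell\le k$. The resulting graph has gap $\Theta(\ell^{-2})$ and diameter $\Theta(\ell\log n)$. Some condition on the degrees is needed, since the star has gap $1$ and cover time $\Omega(n\log n)$.

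We work with the epidemic dual to the cobra walk [9], whose expected growth in a round is roughly the size of its boundary. Bounding that boundary separately in each round gives a conductance bound. We instead show that if the epidemic grows little during $T$ rounds, then its occupation times yield a function with very small Dirichlet energy. The spectral gap forbids this once $T$ is somewhat larger than $\gamma^{-1/2}$.

The main difficulty is that the same edges might stay on the boundary for a long time. To control this, we let boundary vertices emit independent random walkers. A fair coin makes each walker either *real*, in which case it stays inside the infected set forever, or a *ghost*, which has no effect. Long-lived boundary edges leave many ghosts outside the infected set, so that set reveals many coin tosses. But a slowly growing epidemic of small energy can be predicted online with few mistakes, and such a set cannot reveal many fair coins. Together these two facts bound the energy in terms of itself and the growth.

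### 1.2 Background and Related Work

**Cobra walks.** The bounds in [14] include $O(r^4\phi^{-2}\log^2n)$ for $r$-regular graphs of conductance $\phi$, and $O(\ell)$ for $[0,\ell]^d$ with $d$ fixed. Cooper, Radzik and Rivera [9] introduced the dual epidemic and proved that regular expanders are covered in $O(\log n)$ rounds. In [10] they obtained $O((r^2+r/(1-\lambda))\log n)$ for $r$-regular graphs, where $\lambda$ is the second largest absolute eigenvalue, as well as bounds for irregular graphs.

The closest earlier result is the bound $O(\phi^{-1}\log n)$ for regular graphs, due to Berenbrink, Giakkoupis and Kling [5]. Cheeger's inequality gives $\gamma/2\le\phi\le\sqrt{2\gamma}$. Our bound is therefore never weaker than theirs by more than $O(\log^3(4/\gamma))$, and it is nearly quadratically better in the expansion parameter when $\phi=\Theta(\gamma)$.

**Quantum walks.** Square-root speed-ups of hitting times are a central feature of quantum walks [16, 2]. Theorem 11 gives the same speed-up, measured in rounds, for a classical parallel process.

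**Borrowed tools.** Our embedding of walkers is in the spirit of the Poissonization relations for branching-coalescing systems [3]. Ghost samples go back to Vapnik and Chervonenkis [17], and Kleinberg [13] used the fact that small cuts form a simple class of sets. We use Novikoff's analysis of the perceptron [15] with a Laplacian norm, as Herbster and Pontil did [12]. Encoding a labeling by its set of mistakes follows [4].

## 2 Preliminaries

Throughout, $G=(V,E)$ is a connected, simple, almost regular graph with $n\ge2$ vertices and maximum degree $\Delta$. We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and $\log$ has base $2$.

Let $P$ be the transition matrix of the simple random walk, and put
$$w=\frac1{3\Delta},\qquad \mu(x)=w\deg(x)\in[\tfrac16,\tfrac13],\qquad N=\mu(V).$$
The inner product $\langle\cdot,\cdot\rangle$, its norm $\|\cdot\|$ and the norm $\|\cdot\|_1$ are taken with respect to $\mu$, so $P$ is self-adjoint. A sum over $(x,y)$ runs over ordered pairs of adjacent vertices. Define
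$$D_p(f)=w\sum_{\{x,y\}\in E}|f(x)-f(y)|^p,\qquad \tilde D(f)=w\sum_{(x,y)}\big(f(x)-Pf(y)\big)^2 .$$
Thus $D_2(f)=\langle f,(I-P)f\rangle$. The *spectral gap* $\gamma=1-\lambda_2(P)\in(0,2]$ satisfies $D_2(f)\ge\gamma\|f\|^2$ whenever $\langle f,1\rangle=0$. Bipartite graphs are allowed.

**Lemma 1.** *Let $f:V\to\mathbb R$ and $z\in V$.*

*(a) If $f(z)>0$ and $\Omega=\{f>f(z)/2\}\ne V$, then $D_2(f)\gtrsim f(z)^2/|\Omega|$.*

*(b) For every real $0<j\le n$, we have $f(z)^2\lesssim j\tilde D(f)+\|f\|^2/j$.*

*Proof.* (a) If $|\Omega|\le\Delta/4$, then $z$ has at least $\Delta/4$ neighbors outside $\Omega$, so $D_2(f)\gtrsim f(z)^2$. Otherwise take a shortest path $z=z_0,\dots,z_k$ from $z$ to $V\setminus\Omega$. All neighbors of $z_0,\dots,z_{k-2}$ lie in $\Omega$, and no vertex is adjacent to more than three vertices of the path. Hence $(k-1)\Delta/2\le3|\Omega|$, and so $k\Delta\le10|\Omega|$. Cauchy–Schwarz along the path gives $D_2(f)\ge wf(z)^2/(4k)$.

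(b) We may assume $f(z)>0$. On the bipartite double cover of $G$, put $f$ on the first copy of $V$ and $Pf$ on the second. This function has energy $\tilde D(f)$ and squared norm at most $2\|f\|^2$. The component containing the first copy of $z$ is almost regular and has at least $n$ vertices. Define $\Omega$ in that component. If $|\Omega|\ge j$, then $\|f\|^2\gtrsim jf(z)^2$. If $|\Omega|<j$, apply (a). ∎

**The dual epidemic.** Fix a nonempty *source* $U\subseteq V$ and a set $A_0\supseteq U$. In each round, every vertex picks two independent uniform neighbors. The set $A_{t+1}$ consists of $U$ and the vertices that picked a member of $A_t$. The state $V$ is absorbing. The duality of [9] states that, if $A_0=U$,
$$\Pr[\text{a cobra walk from }x\text{ visits }U\text{ by round }t]=\Pr[x\in A_t].\tag{1}$$
To see this, use the same picks for both processes, with the $t$ rounds in opposite orders. Both events then say that a path of picks leads from $x$ to $U$.

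Let $\mathcal F_t=\sigma(A_0,\dots,A_t)$, and write
$$\xi_t=1_{A_t},\quad q_t=P\xi_t,\quad \beta_t=q_t(1-q_t),\quad g_t=\mathbb E[\xi_{t+1}\mid\mathcal F_t],\quad \zeta_t=g_t-\xi_{t+1}.$$
Then $g_t=q_t+\beta_t$ outside $U$, and $g_t=1$ on $U$. The *volume* is $a_t=\mu(A_t)$, and the *drift* is $b_t=\langle g_t-q_t,1\rangle\ge\langle\beta_t,1\rangle$. They satisfy
$$a_{t+1}-a_t=b_t-\langle\zeta_t,1\rangle.\tag{2}$$
Given $\mathcal F_t$, the values $\zeta_t(y)$ are independent and centered. Moreover,
$$\zeta_t^2=g_t(1-g_t)+(2g_t-1)\zeta_t\le2\beta_t+(2g_t-1)\zeta_t.\tag{3}$$
Since $e^u\le1+u+u^2$ for $|u|\le1$, every $\mathcal F_t$-measurable function $c$ with $|c|\le\eta\le1$ satisfies
$$\mathbb E\big[e^{\langle c,\zeta_t\rangle}\mid\mathcal F_t\big]\le e^{2\eta^2b_t}.\tag{4}$$

We measure the change in one round by
$$e_t=\|\xi_{t+1}-q_t\|_1=w\sum_{(x,y)}|\xi_t(x)-\xi_{t+1}(y)|,$$
and set $e_t=0$ for $t<0$. The identity $|\xi_{t+1}-q_t|=q_t+(1-2q_t)(g_t-\zeta_t)$ and the triangle inequality give, respectively,
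$$e_t\le3b_t+\langle2q_t-1,\zeta_t\rangle,\qquad \|\xi_{t+2}-\xi_t\|_1\le e_t+e_{t+1}.\tag{5}$$
Finally, let $\alpha_t(x,y)=\xi_t(x)(1-q_t(y))$. Since $g_t\ge q_t$,
$$\xi_t(x)-\xi_{t+1}(y)\le\alpha_t(x,y)+\zeta_t(y),\qquad w\sum_{x\sim y}\alpha_t(x,y)=\mu(y)\beta_t(y).\tag{6}$$

## 3 Energy bounds for slowly growing epidemics

All our results come from the following theorem.

**Theorem 2.** *Start the epidemic from any $A_0\supseteq U$. Let $T\ge2$ be an integer and $B>0$, and suppose that the event $\mathcal S=\{b_0+\dots+b_{2T-1}\le B\}$ has positive probability. Put $\theta=0$ if $\Pr[\mathcal S]\ge1/2$, and $\theta=\ln(1/\Pr[\mathcal S])$ otherwise. Let $B'=B+T^4\theta$.*

*Then there are a possible value of $A_1$, a set $K\subseteq V\setminus U$, and a function $F:V\to[0,2]$ equal to $\xi_0+\xi_1$ outside $K$, such that*
$$\mu(K)+e_0\lesssim B',\qquad D_2(F)\lesssim\frac{B'\log^6T+T\log^3T}{T^2},\qquad D_{3/2}(F)\lesssim\frac{B'+T}{T^{3/2}}.$$

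The proof occupies this section. Let $\rho$ be the first $t<2T$ with $b_0+\dots+b_t>B$, and let $\rho=2T$ if there is none. Then $\{t<\rho\}\in\mathcal F_t$, $\sum_{t<\rho}b_t\le B$, and $\mathcal S=\{\rho=2T\}$.

Let $\mathbb E'$ denote $\mathbb E$ if $\Pr[\mathcal S]\ge1/2$, and $\mathbb E[\,\cdot\mid\mathcal S]$ otherwise. In both cases Jensen's inequality gives
$$\mathbb E'Z\le\theta+\ln\mathbb Ee^Z.\tag{7}$$
The second case is needed only for grids.

The central quantity measures how often a boundary vertex still has healthy neighbors later on. For an integer $S\ge2$, let $L=\log(2S)$ and
$$Y_S=\sum_{\substack{0\le r\le t<\rho\\ t-r\text{ even},\ t-r\le S}}\langle\beta_r,1-q_t\rangle .$$
Trivially $Y_S\le SB$. Lemma 7 essentially replaces the factor $S$ by $L^6$.

### 3.1 Controlling the noise

For a deterministic set $I$ of times, let
$$M_I(y)=\max_{0\le t\le\rho}\ \sum_{r\in I,\ r<t}\zeta_r(y)\ \ge0 .$$

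**Lemma 3.** *Let $R\ge1$, and let $c_t$ be $\mathcal F_t$-measurable functions with $|c_t|\le R$. With all sums taken over $t\in I$ such that $t<\rho$,*
$$\mathbb E'\sum\langle c_t,\zeta_t\rangle\le2\,\mathbb E'\sum b_t+R^2\theta,\qquad \mathbb E'\|M_I\|^2\lesssim\mathbb E'\sum b_t+T^2\theta .$$
*Moreover, $\mathbb E'\sum_{t<\rho}e_t\lesssim B'$.*

*Proof.* By (4), the variable $\exp\big(R^{-2}\sum(\langle c_t,\zeta_t\rangle-2b_t)\big)$ has mean at most $1$. So (7) gives the first claim, and the last claim follows from it and (5).

For the second we use the pathwise Doob inequality of [1]. Let $u_0=0,u_1,\dots,u_k$ be real numbers with running maxima $\bar u_t$. Summation by parts gives
$$\sum_{t<k}\bar u_t(u_{t+1}-u_t)\le\bar u_ku_k-\tfrac12\bar u_k^2\le u_k^2-\tfrac14\bar u_k^2 .$$
Apply this to the partial sums defining $M_I(y)$. Expand $u_k^2=\sum(2u_t\zeta_t(y)+\zeta_t(y)^2)$ and use (3). We obtain $M_I^2\le8\sum\beta_t+\sum c_t\zeta_t$, with $\mathcal F_t$-measurable coefficients $|c_t|\lesssim T$. Now apply the first claim. ∎

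### 3.2 Predicting the infected set

For $m\ge2j$, let $f_{m,j}=\frac1j\sum_{k=0}^{j-1}\xi_{m-2k}$.

**Lemma 4.** *If $2j\le S$, then $\mathbb E'\sum_{2j\le m<\rho}j\tilde D(f_{m,j})\lesssim\mathbb E'Y_S+B'$.*

*Proof.* A *window* is a set $I$ of $j$ consecutive times of one parity. Put $\varphi_I=\sum_{r\in I}\xi_r$ and
$$X_I=w\sum_{(x,y)}\big(\varphi_I(x)-\varphi_{I+1}(y)\big)_+^2 .$$
Suppose $I\subseteq[0,\rho)$. Sum (6) over $I$, square, and use $\alpha_t(x,y)\le1-q_t(y)$ for the later time in each product. This gives
$$X_I\lesssim\sum_{r,t\in I,\ r\le t}\langle\beta_r,1-q_t\rangle+\|M_I\|^2 .$$
There are at most $2T$ windows, and each time lies in at most $j$ of them. By Lemma 3,
$$\mathbb E'\sum_{I\subseteq[0,\rho)}X_I\lesssim j(\mathbb E'Y_S+B').$$

Let $I$ be the window ending at $m$. Since a mean minimizes squared deviation,
$$j^2\tilde D(f_{m,j})=\tilde D(\varphi_I)\le w\sum_{(x,y)}\big(\varphi_I(x)-\varphi_{I-1}(y)\big)^2 .$$
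The negative differences contribute $X_{I-1}$. For the positive ones, write $\varphi_I=\varphi_{I-2}+\xi_m-\xi_{m-2j}$ and use (5). Hence
$$j^2\tilde D(f_{m,j})\lesssim X_{I-1}+X_{I-2}+\sum_{m-2j\le r<m}e_r.$$
Summing over $m$ completes the proof. ∎

An *online predictor* for $\xi_m$ is shown vertices $z_1,z_2,\dots$ one at a time. For each, it deterministically guesses $\xi_m(z_i)$ and is then told the answer.

**Lemma 5.** *Let $0<\varepsilon\le1$. For $m\ge2$, put $r_0=\max(0,m-S)$. There is an online predictor for $\xi_m$, depending on the epidemic only through $A_{r_0}$, that makes at most $\kappa_m$ mistakes on every sequence of vertices. Here the random variables $\kappa_m$ satisfy*
$$\mathbb E'\sum_{2\le m<\rho}\kappa_m\lesssim L^2\big(\varepsilon\,\mathbb E'Y_S+B'/\varepsilon+T\big).$$

*Proof.* Let $J$ be the largest power of two with $2J\le m-r_0$. Then $m-r_0<4J$ and $2J\le S$. Below, $j$ ranges over $1,2,4,\dots,J$, which is at most $L$ values. Put $j'=\min(\varepsilon j,n)$ and define the Hilbert norms
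$$|f|_j^2=j'\tilde D(f)+\|f\|^2/j' .$$

Let $u=\xi_{r_0}$ if $m-r_0$ is even, and $u=q_{r_0}$ otherwise. Let $u^*$ minimize the quadratic function $\Phi(f)=J'\tilde D(f)+\|f-u\|^2/J'$. Then $u^*$ is determined by $A_{r_0}$, and for every $f$,
$$|f-u^*|_J^2=\Phi(f)-\Phi(u^*)\le\Phi(f).$$
Decompose
$$\xi_m=u^*+\sum_jh_j,\qquad h_j=f_{m,j}-f_{m,2j}\ \ (j<J),\qquad h_J=f_{m,J}-u^* .$$

For $j<J$ we have $|h_j|\le1$ pointwise, and $\|h_j\|_1\le\sum_{m-4j\le r<m}e_r$ by (5). The same two bounds hold for $f_{m,J}-u$, with $j=J$. So each of these functions has squared norm at most the corresponding sum, and also at most $n$. Regard $h=(h_j)$ as a vector in the direct sum $\mathcal H$ of the spaces $(\mathbb R^V,|\cdot|_j)$. Then
$$|h|_{\mathcal H}^2\lesssim\sum_j\Big(\varepsilon j\tilde D(f_{m,j})+\frac1{\varepsilon j}\sum_{m-4j\le r<m}e_r+1\Big).\tag{8}$$

By Lemma 1(b) and Cauchy–Schwarz, the functional $(v_j)\mapsto\sum_jv_j(z)$ is represented by a vector $k_z\in\mathcal H$ with $|k_z|_{\mathcal H}^2\le Q$, where $Q=O(L)$ does not depend on $z$. Thus $\xi_m(z)=u^*(z)+(h,k_z)_{\mathcal H}$.

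Now run the perceptron. It keeps a vector $v$, initially $0$, and guesses $1$ at $z$ exactly when $u^*(z)+(v,k_z)_{\mathcal H}\ge1/2$. After a mistake it adds $\pm k_z/(2Q)$ to $v$, with the plus sign if the answer was $1$. With this sign, $\pm(h-v,k_z)_{\mathcal H}\ge1/2$ before the update. So each mistake reduces $|h-v|_{\mathcal H}^2$ by at least $1/(4Q)$, and we may take $\kappa_m=4Q|h|_{\mathcal H}^2$. Sum (8) over $m$ and apply Lemmas 3 and 4. ∎

### 3.3 Real walkers and ghosts

We next enlarge the probability space. For each $r$ and $y$, a Poisson number of *candidates*, with mean $\mu(y)\beta_r(y)$, is born at $y$ at time $r+1$. These numbers are independent given the entire past. At birth, each candidate receives an independent random walk trajectory for all future times. A fresh fair coin then makes it *real* or a *ghost*.

**Lemma 6.** *The epidemic and the candidates can be constructed together so that:*

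*(a) the epidemic has its original law;*

*(b) at every time $t$, all real candidates born so far lie in $A_t$;*

*(c) given the entire epidemic, the expected number of ghosts born at $y$ at time $r+1$ and located at $z$ at time $m\ge r+1$ is $\frac12\mu(y)\beta_r(y)P^{m-r-1}(y,z)$.*

*Proof.* We maintain a population of independent random walkers that includes all real candidates. The invariant is that, given $\mathcal F_t$, the numbers of walkers at the vertices $y$ are independent Poisson variables with means $\mu(y)\xi_t(y)$. Sample the population in this way at time $0$.

In the next round every walker takes its step, and the newborn real candidates join the population. Given $\mathcal F_t$, reversibility shows that the resulting counts are independent Poisson variables with means $\mu(y)s(y)$, where $s=q_t+\beta_t/2\le1$.

Fix $y$ and drop it from the notation. Consider a *target pair* that equals $(1,\mathrm{Poisson}(\mu))$ with probability $g_t$, and $(0,0)$ otherwise. We claim that its second coordinate stochastically dominates $\mathrm{Poisson}(\mu s)$. The likelihood ratio of $\mathrm{Poisson}(\mu s)$ to $\mathrm{Poisson}(\mu)$ is nonincreasing, and hence so is the ratio of their upper tails. It therefore suffices to show that
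$$\chi(s):=\frac{1-e^{-\mu s}}{1-e^{-\mu}}\le g_t .$$
We have $\chi(0)=0$, $\chi(1)=1$, and $\chi''\ge-2\mu\ge-2/3$ on $[0,1]$. Also $s(1-s)\le\frac32\beta_t$. Hence
$$\chi(s)\le s+\tfrac13s(1-s)\le q_t+\beta_t\le g_t,$$
which proves the claim.

Independently at each $y$, sample the target pair given the current count, using a coupling in which the target count is at least the current count. Let $\xi_{t+1}(y)$ be the first coordinate of the pair. Add walkers, which are not candidates, until the count equals the second coordinate. Given $\mathcal F_t$, the target pairs are independent and have the stated laws. This proves (a) and restores the invariant. No walker is ever removed, so (b) holds.

By Poisson thinning, the ghosts and the real candidates of a round are independent given the past. The construction never uses the ghosts, so (c) holds. ∎

**Lemma 7.** $\mathbb E'Y_S\lesssim L^6B'+L^3T$.

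*Proof.* We bound the number of ghosts outside the infected set, and then compare it with $Y_S$.

*Few ghosts lie outside the infected set.* Fix $m\ge2$, and let $r_0$ be as in Lemma 5. List the candidates born at times $r_0+1,\dots,m-1$ in order of birth, breaking ties without looking at the coins. Let $z_1,\dots,z_{n_m}$ be their positions at time $m$. Let $\Gamma_m$ be the number of these candidates outside $A_m$. By Lemma 6(b), all of those are ghosts.

For a fixed set $\mathcal J$ of positive integers, run the predictor of Lemma 5 on $z_1,z_2,\dots$ with artificial answers, chosen to make it wrong exactly at the indices in $\mathcal J$. Define
$$Z^{\mathcal J}=\prod_{\substack{i\le n_m\\ \text{answer }i\text{ is }0}}2\cdot1\{\text{candidate }i\text{ is a ghost}\}.$$
The set $A_{r_0}$, the existence of candidate $i$, and the positions $z_1,\dots,z_i$ are all determined before the coin of candidate $i$ is tossed. Therefore so is the $i$th artificial answer. The partial products thus form a nonnegative martingale, and $\mathbb EZ^{\mathcal J}\le1$.

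Let $Z_m$ be the average of $Z^{\mathcal J}$ over a random set $\mathcal J$ containing each integer independently with probability $1/S$. Then $\mathbb EZ_m\le1$. Suppose that $\mathcal J$ agrees on $\{1,\dots,n_m\}$ with the set of mistakes made when the predictor receives the true answers $\xi_m(z_i)$. Then the artificial answers are the true ones, and $Z^{\mathcal J}=2^{\Gamma_m}$. Consequently
$$Z_m\ge2^{\Gamma_m}S^{-\kappa_m}(1-1/S)^{n_m},$$
which gives
$$\Gamma_m\le\kappa_m\log S+2n_m/S+\log(1+Z_m).$$

By (7), $\mathbb E'\log(1+Z_m)\lesssim1+\theta$. Let $n^*$ be the number of candidates born by time $\rho$. The Poisson moment generating function gives $\mathbb Ee^{n^*}\le e^{2B}$, so $\mathbb E'n^*\lesssim B'$. Also $\sum_{m<\rho}n_m\le Sn^*$. Lemma 5 now yields
$$\mathbb E'\sum_{2\le m<\rho}\Gamma_m\lesssim L^3\big(\varepsilon\,\mathbb E'Y_S+B'/\varepsilon+T\big).\tag{9}$$
Since $\rho$ and $\mathcal S$ are determined by the epidemic, Lemma 6(c) shows that the left side of (9) equals
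$$\frac12\,\mathbb E'\sum_{2\le m<\rho}\ \sum_{r=r_0}^{m-2}\langle\beta_r,P^{m-r-1}(1-\xi_m)\rangle.\tag{10}$$

*Comparison with $Y_S$.* The terms of $Y_S$ with $r=t$ sum to at most $B$. Consider any pair $0\le r<t<2T$ with $t-r$ even and at most $S$. Put $m=(r+t)/2+1$. Then
$$r_0\le r\le m-2,\qquad m\le t,\qquad t-m+1=m-r-1.$$
If $m\ge\rho$, the pair contributes nothing to $Y_S$. Otherwise let $\tau=\min(t,\rho)$. Iterating the inequality $1-\xi_{k+1}\le P(1-\xi_k)+\zeta_k$ gives
$$\begin{aligned}1\{t<\rho\}\langle\beta_r,1-q_t\rangle&\le\langle\beta_r,P^{t-\tau+1}(1-\xi_\tau)\rangle\\&\le\langle\beta_r,P^{m-r-1}(1-\xi_m)\rangle+\sum_{m\le k<\tau}\langle P^{t-k}\beta_r,\zeta_k\rangle .\end{aligned}$$

Sum over the pairs. The first terms on the right are distinct terms of the sum in (10). The remaining terms add up to $\sum_{k<\rho}\langle c_k,\zeta_k\rangle$, where $c_k$ is the sum of $P^{t-k}\beta_r$ over all pairs with $m\le k<t$. This function is $\mathcal F_k$-measurable and lies in $[0,4T^2]$. By Lemma 3, these terms contribute $O(B')$ under $\mathbb E'$. Hence
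$$\mathbb E'Y_S\le CL^3\big(\varepsilon\,\mathbb E'Y_S+B'/\varepsilon+T\big)$$
for an absolute constant $C\ge1$. Take $\varepsilon=1/(2CL^3)$ and rearrange. ∎

### 3.4 Constructing the function

*Proof of Theorem 2.* For $i\in\{0,1\}$, define the modified occupation times
$$f_i(x)=\min_{0\le k\le T}\Big(T-k+2\sum_{l<k}\xi_{2l+i}(x)\Big)\in[0,T],$$
and let $F=(f_0+f_1)/T$. Let $K$ be the set of vertices $x$ with $\xi_{t+2}(x)\ne\xi_t(x)$ for some $t\le2T-3$. Then $K\cap U=\emptyset$, and $f_i=T\xi_i$ outside $K$. By (5), $\mu(K)\le2\sum_{t<2T}e_t$.

Work on the event $\mathcal S$, and let $p\in\{3/2,2\}$. The triangle inequality gives
$$T^pD_p(F)\lesssim w\sum_{(x,y)}\sum_{i\in\{0,1\}}\big(f_{1-i}(x)-f_i(y)\big)_+^p .$$
Fix $y$ and $i$, and let $k$ attain the minimum defining $f_i(y)$. Let $I$ consist of the nonnegative times $2l+i-1$ with $0\le l<k$. Let $M$ be the larger of the two functions from Section 3.1 for the set of even times and the set of odd times. Using the same $k$ in $f_{1-i}(x)$ and applying (6), we get
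$$\tfrac12\big(f_{1-i}(x)-f_i(y)\big)\le\sum_{r\in I}\alpha_r(x,y)+M(y)+1_K(x)+|\xi_1(x)-\xi_0(y)|.$$
The last two terms are needed only when $i=0$ and $k\ge1$. They bound the unmatched difference $\xi_{2k-1}(x)-\xi_0(y)$.

For $r\in I$, let $\nu(r)$ be the number of $t\in I$ with $t\ge r$. Since $k$ attains the minimum, at least half of these $t$ have $\xi_{t+1}(y)=0$. Put $\omega(u)=(1+u/2)^{p-2}$. Because $0\le\alpha_r\le1$,
$$\Big(\sum_{r\in I}\alpha_r\Big)^p\le p\sum_{r\in I}\alpha_r\,\nu(r)^{p-1}\le2p\sum_{r,t\in I,\ r\le t}\alpha_r\,\omega(t-r)\big(1-\xi_{t+1}(y)\big).$$
We also have $M^p\le M^2+\sum_{t<\rho}|\zeta_t|$ and $\|\zeta_t\|_1\le e_t+b_t$. Summing over $(x,y)$ and using (6), we conclude that on $\mathcal S$,
$$T^pD_p(F)\lesssim\sum_{\substack{r\le t<\rho\\t-r\text{ even}}}\omega(t-r)\langle\beta_r,1-\xi_{t+1}\rangle+\|M\|^2+\sum_{t<\rho}e_t+B .$$

The right side is defined and nonnegative on the whole probability space. Since $1-\xi_{t+1}\le1-q_t+\zeta_t$, Lemma 3 bounds its $\mathbb E'$-expectation by a constant times
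$$B'+\mathbb E'\sum_{\substack{r\le t<\rho\\t-r\text{ even}}}\omega(t-r)\langle\beta_r,1-q_t\rangle .$$
For $p=2$ the sum is $Y_{2T}$, and Lemma 7 gives $O(B'\log^6T+T\log^3T)$. For $p=3/2$ the sum is at most a constant times $\sum_SS^{-1/2}Y_S$, where $S$ ranges over the powers of two in $[2,4T]$. Lemma 7 then gives $O(B'+T)$.

For any $Z\ge0$ we have $\mathbb E[Z\mid\mathcal S]\le2\,\mathbb E'Z$. So all three bounds of the theorem hold in expectation given $\mathcal S$. By Markov's inequality, some outcome in $\mathcal S$ satisfies all three, with the constants multiplied by four. ∎

## 4 Cover time for a graph with arbitrary spectral gap

**Theorem 8.** *Let $G$ be a connected almost regular graph with $n$ vertices and spectral gap $\gamma$. A cobra walk from any vertex covers $G$ in*
$$O\big(\gamma^{-1/2}\log^3(4/\gamma)\log n\big)$$
*rounds, both in expectation and with probability at least $1-2n^{-3}$.*

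The epidemic can have little boundary when it is nearly empty, nearly full, or nearly one side of a bipartition. To treat these cases together, define
$$s(a)=\max\big(\tfrac16,\ \operatorname{dist}(a,\{0,N/2,N\})\big).$$
Let $\operatorname{Cap}_p(s)$ be the infimum of $D_p(f)$ over all $f$ for which $\{f\ge1\}$ and $\{f\le0\}$ both have measure at least $s/4$.

**Lemma 9.** *Let $A_0\ne V$ and $s=s(a_0)$. Suppose that $F=\xi_0+\xi_1$ outside $K$, and $\mu(K)+e_0\le s/8$. Then $D_p(F)\ge\operatorname{Cap}_p(s)$ for every $p\ge1$.*

*Proof.* Let $\psi=\xi_0+\xi_1$, and let $k\in\{0,1,2\}$ be a median of $\psi$ under $\mu$. The function $\psi$ equals $2$ on $U$ and is less than $2$ outside $A_0$, so $\mu(\psi\ne k)\ge1/6$. Also
$$2\mu(\psi\ne k)\ge|a_0+a_1-kN|\ge2|a_0-kN/2|-e_0 .$$
Hence $\mu(\psi\ne k)\ge3s/4$. So one of $\{\psi\ge k+1\}$ and $\{\psi\le k-1\}$ has measure at least $3s/8$. Its complement has measure at least $N/2\ge s$. After deleting $K$, we have two sets of measure at least $s/4$ on which the values of $F$ are separated by at least $1$. Subtract a constant from $F$. ∎

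A *level* is a number $\sigma=2^k/6\le n/12$, with $k\ge0$ an integer. A time interval $[t,t')$ *starts at level* $\sigma$ if $\sigma\le s(a_t)<2\sigma$. Its *drift* is $\sum_{t\le r<t'}b_r$.

**Lemma 10.** *With probability at least $1-n^{-4}$, the following holds for every level $\sigma$ and every $B>0$. Any family of disjoint time intervals that start at level $\sigma$ and each have drift at least $B$ has $O(1+(\sigma+\log n)/B)$ members.*

*Proof.* Cover each set $\{a\in[0,N]:\sigma\le s(a)<2\sigma\}$ by four intervals of length at most $4\sigma$. This uses at most $4\log n\le n^2$ intervals in all. Fix one of them, and let $\tau$ be the first time that $a_t$ lies in it.

By (4), $\exp\big(\frac14\sum_{\tau\le r<t}(\langle\zeta_r,1\rangle-b_r/2)\big)$ is a supermartingale. By the maximal inequality and (2), with probability at least $1-n^{-6}$,
$$\tfrac12\sum_{\tau\le r<t}b_r\le a_t-a_\tau+24\ln n\qquad\text{for all }t\ge\tau .$$
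Suppose that $k$ members of the family have their initial volume in the fixed interval. Taking $t$ to be the start of the last one gives $(k-1)B/2\le4\sigma+24\ln n$. A union bound finishes the proof. ∎

*Proof of Theorem 8.* We first show that
$$\operatorname{Cap}_2(s)\gtrsim\gamma s+\sqrt\gamma.\tag{11}$$
Subtract the mean from an admissible function, and change its sign if necessary. The result $f$ has mean zero and is at least $1/2$ on a set of measure at least $s/4$. Thus $D_2(f)\ge\gamma s/16$. Take $z$ in that set and $\Omega=\{f>f(z)/2\}\ne V$. The spectral gap gives $D_2(f)\gtrsim\gamma|\Omega|$, and Lemma 1(a) gives $D_2(f)\gtrsim1/|\Omega|$. Taking the geometric mean proves (11).

Let $T=\lceil C_0\gamma^{-1/2}\log^3(4/\gamma)\rceil$, and divide time into phases of $2T$ rounds. Call a phase that starts at volume $a$ *successful* if its drift exceeds $c\,s(a)$, where $c$ is a small absolute constant.

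We claim that a phase starting from any state other than $V$ succeeds with probability at least $1/2$. If not, write $s=s(a)$ and apply Theorem 2 with $B'=B=cs$. For small enough $c$, Lemma 9 applies, and with (11) it gives
$$T^2(\gamma s+\sqrt\gamma)\lesssim s\log^6T+T\log^3T .$$
This forces $T\sqrt\gamma\lesssim\log^3T$, which is false when $C_0$ is a large enough absolute constant.

Now take $A_0=U=\{v\}$. On the event of Lemma 10, the total number of successful phases is
$$\sum_\sigma O\Big(1+\frac{\log n}{\sigma}\Big)=O(\log n).$$
By the claim and a Chernoff bound, the epidemic therefore reaches $V$ within $O(\log n)$ phases with probability at least $1-2n^{-4}$.

By (1) and a union bound over $v$, a cobra walk from any vertex covers $G$ in $O(T\log n)$ rounds with probability at least $1-2n^{-3}\ge3/4$. If it fails, restart the argument from any active vertex. This gives the bound in expectation. ∎

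## 5 Hitting time for an arbitrary target set

Let $\pi=\mu/N$ be the stationary distribution, which is uniform when $G$ is regular.

**Theorem 11.** *Let $G$ be connected and almost regular, and let $\emptyset\ne U\subsetneq V$. Suppose that a simple random walk started from $\pi$ hits $U$ in expected time at most $H$, where $H\ge2$. Then a cobra walk from a vertex drawn from $\pi$ hits $U$ within $O(\sqrt H\log^3H)$ rounds with probability at least $0.9$.*

*Proof.* Let $\tau(x)$ be the expected hitting time of $U$ for the simple walk from $x$. We may assume $H=\max(2,\langle\tau,1\rangle/N)$. We have $\tau=0$ on $U$ and $(I-P)\tau=1$ outside $U$. Hence $D_2(\tau)=\langle\tau,1\rangle\le NH$. By Cauchy–Schwarz, every $h$ that vanishes on $U$ satisfies
$$\langle h,1\rangle^2=\langle h,(I-P)\tau\rangle^2\le NH\,D_2(h).\tag{12}$$
Lemma 1(a) gives $(\max\tau)^2\lesssim nD_2(\tau)\le nN\max\tau$. Therefore $N\gtrsim\sqrt H$.

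Run the epidemic from $A_0=U$ in phases of $2T$ rounds, where $T=\lceil C_0\sqrt H\log^3H\rceil$. We claim that a phase starting at volume at most $0.95N$ has drift more than $cN$ with probability at least $1/2$, where $c$ is a small absolute constant.

If not, apply Theorem 2 with $B'=B=cN$. The function $h=2-F$ is nonnegative and vanishes on $U$. For small enough $c$, it is at least $1$ on a set of measure at least $0.04N$. Then (12) gives
$$\frac{T^2}H\lesssim\log^6T+\frac{T\log^3T}N\lesssim\log^6T+\frac{T\log^3T}{\sqrt H}.$$
This forces $T\lesssim\sqrt H\log^3T$, which is false for large $C_0$.

By (2), $\mathbb E\sum_tb_t\le N$. The claim therefore implies $\sum_{k\ge0}\Pr[a_{2Tk}\le0.95N]\le2/c$. For some $k\le40/c$ this probability is at most $0.05$, and then $\mathbb Ea_{2Tk}/N\ge0.95^2>0.9$. By (1), $\mathbb Ea_{2Tk}/N$ is the probability that the cobra walk hits $U$ by round $2Tk$. ∎

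## 6 Tight results for grids of every dimension

Let $G$ be the grid on $\{0,\dots,\ell\}^d$, so that $n=(\ell+1)^d$. It is almost regular, with $w=\Theta(1/d)$.

**Theorem 12.** *For all $d,\ell\ge1$, the cover time of the cobra walk on $[0,\ell]^d$ is at least $d\ell$ and at most $Cd\ell$, where $C$ is an absolute constant. The upper bound also holds with probability at least $1-2n^{-3}$.*

Edge isoperimetry is sufficient except when $s(a_t)$ is within a factor $e^{O(d)}$ of $n$. In that range we use the bound on $D_{3/2}$ in Theorem 2, which has no logarithmic loss.

**Lemma 13.** *Let $A_t\ne V$ and $s=s(a_t)$. Then $b_t\gtrsim s^{1-1/d}/d$. If $s\le e^{-d/10}n$, then $b_t\gtrsim s^{1-1/d}$.*

*Proof.* Take $t=0$. By (5), some possible value of $A_1$ has $e_0\le3b_0$. If $e_0>s/8$, we are done. Otherwise Lemma 9, with $K=\emptyset$, gives
$$e_0\ge D_1(\xi_0+\xi_1)\ge\operatorname{Cap}_1(s).$$

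Bollobás and Leader [7] proved that every set $\Omega$ of at most $n/2$ grid vertices has at least
$$\min_{r\in\{1,\dots,d\}}r\,|\Omega|^{1-1/r}(\ell+1)^{d/r-1}$$
boundary edges. For an admissible $f$ and $0<\eta<1$, both $\{f>\eta\}$ and its complement have at least $3s/4$ vertices. Integrating over $\eta$ and writing $u=\ln(n/s)$, we obtain
$$\operatorname{Cap}_1(s)\gtrsim\frac s{d(\ell+1)}\min_{1\le r\le d}re^{u/r}.$$
Now $re^{u/r}\ge e^{u/d}\big(r+u(1-r/d)\big)$. The last factor is always at least $1$, and it is at least $d/10$ when $u\ge d/10$. Finally, $se^{u/d}/(\ell+1)=s^{1-1/d}$. ∎

**Lemma 14.** *For $4\le s\le N/4$, we have $\operatorname{Cap}_{3/2}(s)\gtrsim s\ln(n/s)/(d\ell^{3/2})$.*

*Proof.* We use a logarithmic Sobolev inequality with exponent $3/2$, of the kind studied in [6]. For $h\ge0$, let $\operatorname{Ent}(h)=\mathbb E[h\ln(h/\mathbb Eh)]$, with respect to the uniform measure. We need two standard facts [8, Chapter 4]. First, entropy on a product space is at most the sum of the expected entropies in the individual coordinates. Second, $\operatorname{Ent}(h)\ge\mathbb E[h\varphi]$ whenever $\mathbb Ee^\varphi\le1$.

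Let $f\ge0$ be a function on $\{0,\dots,\ell\}$ with minimum $a$ and maximum $b$. If $a\le b/2$, use $\operatorname{Ent}(h)\le\max h$. Otherwise use $\operatorname{Ent}(h)\le\operatorname{Var}(h)/\mathbb Eh$. In both cases
$$\operatorname{Ent}(f^{3/2})\lesssim(b-a)^{3/2}\le\ell^{1/2}\sum_{k<\ell}|f(k+1)-f(k)|^{3/2}.$$
Summing over the lines of the grid shows that every $f\ge0$ on $V$ satisfies
$$n\operatorname{Ent}(f^{3/2})\lesssim d\ell^{3/2}D_{3/2}(f).$$

Let $F$ be admissible for $\operatorname{Cap}_{3/2}(s)$. Replacing $F$ by $1-F$ if necessary, we may assume that $f=(F-1/2)_+$ is supported on at most $n/2$ vertices. Choose $\Omega\subseteq\{F\ge1\}$ with $s/4\le|\Omega|\le s/2$. Let $\varphi$ equal $\ln(n/(2|\Omega|))$ on $\Omega$, zero on the rest of the support of $f$, and $-\infty$ elsewhere. Then $\mathbb Ee^\varphi\le1$, so $n\operatorname{Ent}(f^{3/2})\gtrsim s\ln(n/s)$. Since $D_{3/2}(f)\le D_{3/2}(F)$, the lemma follows. ∎

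*Proof of Theorem 12.* The lower bound is the distance between opposite corners.

For the upper bound, run the epidemic from $A_0=U=\{v\}$ in phases until it reaches $V$. We choose absolute constants $c$, $C_0$ and $d_0$, in this order. Consider a phase that starts at volume $a$, and put $s=s(a)$.

- If $d\le d_0$ or $s\le e^{-d/10}n$, the phase is *short* and lasts one round.
- Otherwise it is *long* and lasts $2T$ rounds, where $T=\big\lceil C_0\ell\,(d/\ln(n/s))^{2/3}\big\rceil$.

We claim that a long phase has drift more than $cs$ with probability at least $1-n^{-6}$. If not, apply Theorem 2 with $B=cs$ and $\theta\le6\ln n$. Since $n\ge2^d$, we have $s\ge n^{4/5}=(\ell+1)^{4d/5}$, whereas $T\lesssim C_0d\ell$. So $T^4\theta+T\le cs$ once $d_0$ is large enough. For small $c$, Lemmas 9 and 14 then give
$$\frac{s\ln(n/s)}{d\ell^{3/2}}\lesssim\frac s{T^{3/2}},$$
with a constant independent of $C_0$. This is false for large $C_0$, which proves the claim.

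Now assume the event of Lemma 10. By Lemma 13, the number of short phases is at most a constant times
$$\sum_\sigma\Big(1+\sigma^{1/d}+\frac{\log n}{\sigma^{1-1/d}}\Big).$$
The first terms sum to $O(\log n)$, and the second to $O(dn^{1/d})$. The third sum to $O(\log n)$ if $d\ge2$, and to $O(\log^2(\ell+1))$ if $d=1$. All these quantities are $O(d\ell)$.

Long phases start only at the $O(d)$ levels $\sigma>e^{-d/10}n/2$. At each such level, Lemma 10 allows $O(1)$ long phases with drift more than $c\sigma$. By the claim, the first $O(d)$ long phases all have this much drift, except with probability $O(d)n^{-6}\le n^{-4}$. In that case there are no further long phases. Their total length is then at most a constant times
$$\sum_{k=1}^{O(d)}\ell\,(d/k)^{2/3}=O(d\ell).$$

Thus the epidemic reaches $V$ in $O(d\ell)$ rounds with probability at least $1-2n^{-4}$. Duality, a union bound over $v$, and restarting complete the proof as in Theorem 8. ∎

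## 7 Conclusion

On every almost regular graph, two choices per active vertex give a square-root speed-up over diffusion, up to logarithmic factors. On grids of every side length and dimension, they give a cover time proportional to the diameter.

The main question left by this work is whether Theorem 8 holds without the factor $\log^3(4/\gamma)$. In our proof, two of these logarithms come from the time scales in Lemma 5, and the third from encoding the mistakes in Lemma 7. It would also be useful to find the right form of Theorem 2 for graphs with very unequal degrees, where the spectral gap alone cannot control the cover time.
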